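\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\cp}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\act}{\triangleright}

\begin{document}
\title{Purely inseparable tensor functors need not come from group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
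Kuperberg asked whether a simple object of a semisimple tensor category can
have an inseparable field of endomorphisms. It cannot, but a tensor functor
between fusion categories can be purely inseparable. Theorems of Hochschild,
Nagata, and Masuoka suggest that such functors are governed by infinitesimal
group schemes. We prove that this is false. In characteristic 2, the center of
the Fibonacci category contains a semisimple Hopf algebra generated by a
primitive object whose braiding is not symmetric. Its modules form a fusion
category with the fusion rules of an exotic subfactor.

The proof deforms a quantum exterior algebra into the product of the unit
object and an internal matrix algebra.
\end{abstract}

\section{Introduction}
\label{s:intro}

Our general reference for tensor categories is the book of Etingof, Gelaki,
Nikshych, and Ostrik \cite{EGNO}. We write $I$ for the unit object. Except in
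Proposition~\ref{p:objects}, the ground field $k$ is algebraically closed.

Kuperberg \cite{Kuperberg} proved that a finite, connected, semisimple, rigid
monoidal category is automatically linear over a field. He identified
inseparable extensions as the one remaining obstacle to making it multifusion by
a change of scalars, and he asked whether they occur. A short trace argument,
given in Section~\ref{s:insep}, shows that they do not. Inseparability does
occur for functors, however, and there it belongs to the least understood part
of the subject, the fusion categories of global dimension zero.

Let $\Phi:\cC \to \cD$ be a surjective tensor functor between fusion categories,
with left adjoint $\Phi^L$. Then $\Phi\Phi^L(I)$ is a coalgebra in $\cD$. Its
dual algebra plays the role that $K \otimes_k K$ plays for a field extension
$K/k$. Accordingly we call $\Phi$ \emph{purely inseparable} if this coalgebra is
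\emph{connected}, meaning that it has a coalgebra filtration whose bottom term
is $I$. For instance, if $G$ is a linearly reductive finite group scheme, then
$\Rep(G) \to \Vect$ is purely inseparable exactly when $G$ is infinitesimal.

When $\cD = \Vect$, such functors correspond to connected semisimple Hopf
algebras, and these are completely known. Hochschild \cite{Hochschild} treated
restricted enveloping algebras, and Nagata \cite{Nagata} proved the parallel
theorem for algebraic groups. Masuoka \cite{Masuoka} proved that every connected
semisimple Hopf algebra in characteristic $p$ is commutative, and hence is the
algebra of functions on a finite $p$-group; see also \cite{Wang}. Noncommutative
examples appear when $\Vect$ is replaced by the Verlinde category $\Ver_p$
\cite{Ostrik:sym,CEO}. But those are enveloping algebras of Lie algebras in a
symmetric category, so they too come from group schemes. One could hope that
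semisimplicity always forces the primitive part of a connected Hopf algebra to
have a symmetric braiding. Purely inseparable functors would then be a topic in
Lie theory.

Our main result shows that this fails already when $\cD$ has two simple objects.
Let $\cF$ be the Fibonacci category, with simple objects $I$ and $\tau$ and the
rule $\tau \otimes \tau \cong I \oplus \tau$. In characteristic 2 its global
dimension is nonzero, and its center is the modular category
$\cZ = \cF \boxtimes \cF^{\mathrm{rev}}$.

\begin{theorem}
\label{th:main}
Let $k$ have characteristic 2. There is a Hopf algebra $H$ in $\cZ$ with the
following properties.
\begin{enumerate}
\item $H$ is generated by a primitive subobject $V = \tau \boxtimes \tau$, and
so it is connected. The braiding of $V$ is not symmetric, and $H$ is neither
commutative nor cocommutative.
\item The category $\cC$ of $H$-modules in $\cF$ is a fusion category. It has
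six simple objects,
\[ I, \quad \rho, \quad \sigma, \quad \rho\sigma, \quad \sigma\rho, \quad
   \rho\sigma\rho \cong \sigma\rho\sigma, \]
where $\rho^2 \cong I \oplus \rho$ and $\sigma^2 \cong I \oplus \sigma$.
\item The forgetful functor $\Phi:\cC \to \cF$ is purely inseparable. If it is
written as a composite of two surjective tensor functors between fusion
categories, then one of them is an equivalence. No simple object other than $I$
is sent to a multiple of $I$.
\end{enumerate}
\end{theorem}

By part 3, $\Phi$ is not the forgetful functor of an equivariantization by a
group scheme $G$, since that functor sends all of $\Rep(G)$ to multiples of $I$.
Nor is it a composite of such functors. Group schemes in a larger symmetric
category do not help either, because the only symmetric fusion subcategory of
$\cZ$ is $\Vect$.

The fusion ring in part 2 is a Hecke algebra of the symmetric group $S_3$. Over
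$\mathbb{C}$ it is the fusion ring of the category $\mathcal{TT}_3$ of Izumi,
Morrison, and Penneys \cite{IMP}, which arose in the study of subfactors of
index $3+\sqrt5$; see also Liu \cite{Liu}. He and Liu \cite{HL} recently placed
that category in an ADE series. Thus the fusion rules are not new. What is new
is that in characteristic 2 they are realized by an infinitesimal extension of
$\cF$, given by one generator and two quadratic relations. Nichols algebras in
categories of $\mathfrak{sl}(2)$ type have been studied by Creutzig and Lentner
\cite{CL} and by Li \cite{Li}. Those algebras are graded, so they are never
semisimple unless they are trivial.

Theorem~\ref{th:main} is a counterexample and not a classification. In
particular we do not settle the main open problem about global dimension zero,
which is Ocneanu rigidity; see Section~\ref{s:questions}.

Two small examples explain the construction.

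First, let $H = k[x]/(x^2+x)$ in characteristic 2, with $x$ primitive. The
relation is compatible with the coproduct because $x^2$ is also primitive. The
associated graded algebra is the exterior algebra on $x$, while $H$ itself is
$k \times k$. Its module category is $\Vect_{\mathbb{Z}/2}$.

Second, let $x$ span a line whose self-braiding $q$ has order $n > 1$. Again
$x^n$ is primitive, but now it cannot be set equal to $x$, because its
self-braiding is $q^{n^2} = 1$. To get around this we need an object that
reappears in the primitive part of its own tensor square, even though the
braiding is nontrivial on the rest of the square. The object $V$ has this
property.

\section{Inseparability}
\label{s:insep}

We begin with objects. The next proposition answers
\cite[Question 5.1]{Kuperberg}. It may be known to experts, and it is not needed
for Theorem~\ref{th:main}. It does not require finitely many simple objects, and
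its proof applies unchanged to 2-categories.

\begin{proposition}
\label{p:objects}
Let $\cC$ be a semisimple, rigid monoidal category which is linear over a
separably closed field $k$, with $\End(I) = k$. Then $\End(X) = k$ for every
simple object $X$.
\end{proposition}

\begin{proof}
A morphism $h:Y \to Y^{**}$ has a trace
$\Tr(h) = \mathrm{ev}_{Y^*}(h \otimes 1)\,\mathrm{coev}_Y \in k$. The trace is
multiplicative under tensor products, and on a direct sum it is the sum of the
traces of the diagonal blocks \cite[\S4.7]{EGNO}. Suppose that $u \in \End(Y)$
is nilpotent and that $hu = u^{**}h$. Then $hu$ maps $\ker u^j$ into
$(\ker u^{j-1})^{**}$. Splitting this filtration, we find that $\Tr(hu) = 0$.

The division algebra $\End(X) \cong \Hom(I,X \otimes X^*)$ is finite-dimensional
over $k$, so it is a purely inseparable field extension. We may assume that $k$
has characteristic $p > 0$. Since $\mathrm{coev}_X$ splits, there is
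$h:X \to X^{**}$ with $\Tr(h) \ne 0$, and $h$ is an isomorphism. A purely
inseparable extension has no nontrivial automorphisms, so $hah^{-1} = a^{**}$
for every $a \in \End(X)$. Choose $h'$ in the same way for $X^*$.

Let $x \in \End(X)$. Some power $x^{p^e}$ lies in $k$, so the endomorphism
$u = x \otimes 1 - 1 \otimes x^*$ of $X \otimes X^*$ is nilpotent. Applying the
first paragraph to $ha \otimes h'$ gives
\[ \Tr(hax)\,\Tr(h') = \Tr(ha)\,\Tr(h'x^*). \]
In other words $\Tr(ha(x-c)) = 0$ for all $a$, where
$c = \Tr(h'x^*)/\Tr(h') \in k$. If $x \ne c$, then the choice $a = (x-c)^{-1}$
gives $\Tr(h) = 0$. Hence $x \in k$.
\end{proof}

For functors we will use the following standard construction
\cite{Majid,BLV}. Let $H$ be a Hopf algebra with invertible antipode in the
center of a fusion category $\cD$. The $H$-modules in $\cD$ form a rigid abelian
monoidal category $\cC$. The forgetful functor $\Phi:\cC \to \cD$ is a tensor
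functor, and the trivial modules form a section of it. The left adjoint of
$\Phi$ sends $M$ to the free module $H \otimes M$, and $\Phi\Phi^L(I)$ is the
coalgebra $H$.

\begin{lemma}
\label{l:maschke}
Suppose that $H \cong I \times E$ as an algebra, with the counit as the first
projection. Then $\cC$ is a fusion category. If $H$ is also connected, then
$\Phi$ is purely inseparable.
\end{lemma}

\begin{proof}
This is a form of Maschke's theorem. As an abelian category, $\cC$ is the
product of the category $\cD$ of trivial modules and the category of
$E$-modules. Therefore its unit object is projective. Then
$\Hom(X,-) \cong \Hom(I,- \otimes X^*)$ is exact for every $X$, so $\cC$ is
semisimple. Every simple module is a summand of $H \otimes M$ for some simple
$M \in \cD$, so there are finitely many. The last assertion is the definition.
\end{proof}

\section{The Fibonacci category}
\label{s:fib}

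From now on $k$ has characteristic 2. Fix a primitive fifth root of unity
$\zeta$, and let $d = \zeta^2 + \zeta^3$. Then $d^2 + d + 1 = 0$, so that
\[ d \ne 0,1, \qquad d^{-1} = d + 1, \qquad d^{-2} = d. \]

We take $\cF$ to be the even part of the semisimplified Temperley--Lieb category
with Kauffman variable $\zeta$. The usual construction \cite{KL} applies,
because the quantum integers $[2]$, $[3]$, $[4]$, $[5]$ equal $d$, $d$, $1$,
$0$. We need the following facts. The object $\tau$ is self-dual, by morphisms
$\cu:I \to \tau \otimes \tau$ and $\cp:\tau \otimes \tau \to I$ that satisfy the
zigzag identities and $\cp\cu = d$. Thus $p = d^{-1}\cu\cp$ is the projection of
$\tau \otimes \tau$ onto $I$. The trivalent vertex gives morphisms
$m:\tau \otimes \tau \to \tau$ and $w:\tau \to \tau \otimes \tau$, which we
normalize so that
\begin{equation}
\label{e:vertex}
m = (1 \otimes \cp)(w \otimes 1) = (\cp \otimes 1)(1 \otimes w),
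\qquad wm = 1 - p.
\end{equation}
Also $\cp w = 0$, since $\tau \not\cong I$. The braiding of $\tau$ with itself
is $\zeta(1-p) + \zeta^2 p$.

We realize the second factor of $\cZ = \cF \boxtimes \cF^{\mathrm{rev}}$ as
$\cF$ with the opposite tensor product and the inverse braiding. With this
convention, $\cF$ is a module category over $\cZ$ by the rule
\[ (X \boxtimes Y) \act M = X \otimes M \otimes Y. \]
Under the identification of $\cZ$ with the center of $\cF$, the underlying
object of $X \boxtimes Y$ is $X \otimes Y$. The simple objects of $\cZ$ are
\[ I, \qquad L = \tau \boxtimes I, \qquad R = I \boxtimes \tau, \qquad
   V = \tau \boxtimes \tau. \]
Each of them occurs once in $V \otimes V$. The inclusions, and the eigenvalues
of the braiding $c$ of $V$, are as follows.
\begin{equation}
\label{e:square}
\begin{array}{c|cccc}
\text{summand} & I & L & R & V \\ \hline
\text{inclusion} & s_I = \cu \boxtimes \cu & s_L = w \boxtimes \cu
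   & s_R = \cu \boxtimes w & s_V = w \boxtimes w \\
c & 1 & \zeta^{-1} & \zeta & 1
\end{array}
\end{equation}
Note that none of $L$, $R$, and $V$ has a symmetric self-braiding.

The tensor algebra $T = \bigoplus_n V^{\otimes n}$ is a graded Hopf algebra in
the ind-completion of $\cZ$, in which the inclusion $\iota:V \to T$ is
primitive. A morphism $s:X \to V \otimes V \subset T$ has reduced coproduct
$(1+c)s$. Since the characteristic is 2, the table shows that $s_I$ and $s_V$
are primitive. We define $H$ to be the quotient of $T$ by the relations
\begin{equation}
\label{e:rels}
s_I = 0, \qquad s_V = \iota.
\end{equation}
That is, we divide by the ideal generated by the images of $s_I$ and
$s_V - \iota$. An ideal generated by primitive subobjects is a Hopf ideal, so
$H$ is a Hopf algebra. The filtration by degree shows that it is connected,
and the counit shows that it is not zero. It remains to find its size.

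\section{An exterior algebra}
\label{s:ext}

Let $\Lambda = \bigoplus_n \Lambda_n$ be the quotient of $T$ by the homogeneous
relations $s_I = s_V = 0$. The associated graded algebra of $H$ is a quotient of
$\Lambda$. In this section we bound $\Lambda$ from above.

For $a \in \{I,\tau\}$, let $P_a(n) = \Hom(\tau^{\otimes n},a)$. Let $p_i$ be
the projection $p$ applied to factors $i$ and $i+1$. It acts on $P_a(n)$ by
composition. The zigzag identities give
\begin{equation}
\label{e:tl}
p_i\,p_{i \pm 1}\,p_i = d^{-2} p_i.
\end{equation}
The next lemma is well known in characteristic zero \cite{Wenzl}. We repeat the
usual proof to show that it holds in characteristic 2.

\begin{lemma}
\label{l:irred}
For $n \ge 2$, the space $P_a(n)$ is irreducible under $p_1,\ldots,p_{n-1}$.
\end{lemma}

\begin{proof}
Both spaces are 1-dimensional when $n=2$. Observe also that $p_1$ and $p_2$ have
no common eigenvector in the 2-dimensional space $P_\tau(3)$. Indeed they are
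idempotents of rank 1. If they were simultaneously triangular, then the trace of
$p_1p_2$ would be 0 or 1, whereas it is $d^{-2}$ by \eqref{e:tl}.

Let $n \ge 3$. Decomposing the first $n-1$ factors gives isomorphisms
\[ P_I(n) \cong P_\tau(n-1), \qquad
   P_\tau(n) \cong P_I(n-1) \oplus P_\tau(n-1) \]
that commute with $p_1,\ldots,p_{n-2}$. By induction $P_I(n)$ is irreducible,
and so are the two summands of $P_\tau(n)$. These summands are not isomorphic:
$p_1$ distinguishes them if $n=3$, and their dimensions differ if $n>3$. So it
suffices to show that neither one is invariant under $p_{n-1}$.

Choose a nonzero morphism $g:\tau^{\otimes (n-2)} \to \tau$. The map
$f \mapsto f(g \otimes 1 \otimes 1)$ embeds $P_\tau(3)$ in $P_\tau(n)$. It
intertwines $p_2$ with $p_{n-1}$, and the preimages of the two summands are the
two eigenlines of $p_1$. An invariant summand would therefore give a common
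eigenvector of $p_1$ and $p_2$.
\end{proof}

\begin{lemma}
\label{l:upper}
We have $\Lambda_0 = I$, $\Lambda_1 = V$, and $\Lambda_2 = L \oplus R$.
Moreover $\Lambda_3$ is $V$ or $0$, $\Lambda_4$ is $I$ or $0$, and
$\Lambda_n = 0$ for $n \ge 5$. Consequently $H$ has length at most 6 in $\cZ$.
\end{lemma}

\begin{proof}
The cases $n \le 2$ follow from \eqref{e:square}, so let $n \ge 3$. The
relations in positions $i$ and $i+1$ of
$V^{\otimes n} = \tau^{\otimes n} \boxtimes \tau^{\otimes n}$ form the image of
the idempotent
\[ p_i \boxtimes p_{n-i} + (1-p_i) \boxtimes (1-p_{n-i})
   = (1-p_i) \boxtimes 1 - 1 \boxtimes p_{n-i}. \]
(The index is reversed in the second factor because its tensor product is
opposite.) Hence $\Hom(\Lambda_n,a \boxtimes b)$ is the space of tensors
$t \in P_a(n) \otimes P_b(n)$ such that
\[ ((1-p_i) \otimes 1)\,t = (1 \otimes p_{n-i})\,t \qquad (1 \le i < n). \]
This system of equations is symmetric in the two factors.

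View $t$ as a linear map $P_b(n)^* \to P_a(n)$. It intertwines the transpose of
$p_{n-i}$ with $1-p_i$. By Lemma~\ref{l:irred} and Schur's lemma, the space of
solutions is at most 1-dimensional, and a nonzero solution is invertible.
Suppose that there is one. Then \eqref{e:tl} on $P_b(n)$ implies that
\[ (1-p_1)(1-p_2)(1-p_1) = d^{-2}(1-p_1) \quad \text{on } P_a(n). \]
Since $d^{-2} \ne 1$, no nonzero vector in $P_a(n)$ is killed by both $p_1$ and
$p_2$.

On the other hand, a nonzero morphism $\tau^{\otimes 3} \to I$ is killed by
$p_1$ and $p_2$, because $\Hom(\tau,I) = 0$. So is its tensor product with any
morphism $\tau^{\otimes (n-3)} \to a$. It follows that $a$ does not occur in
$\tau^{\otimes (n-3)}$, and by symmetry neither does $b$. This leaves only
$a = b = \tau$ when $n = 3$, only $a = b = I$ when $n = 4$, and nothing when
$n \ge 5$.
\end{proof}

In particular $H$ is an object of $\cZ$ itself. Its antipode is invertible,
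because it is a quotient of the invertible antipode of $T$ and $H$ has finite
length.

\begin{remark}
The algebra $\Lambda$ is a Fibonacci version of Woronowicz's exterior algebra
\cite{Woronowicz} for the 4-dimensional differential calculus on quantum
$\mathrm{SU}(2)$, whose graded dimensions are $1,4,6,4,1$. Describing such an
algebra by intertwiners of Hecke algebra representations is the standard method
of quantum skew Howe duality.
\end{remark}

\section{Semisimplicity}
\label{s:semi}

To bound $H$ from below we construct one module. Let $E \in \cZ$ be the internal
endomorphism algebra \cite{Ostrik:mod} of the object $\tau$ in the module
category $\cF$. By definition,
\[ \Hom_{\cZ}(X,E) = \Hom_{\cF}(X \act \tau,\tau), \]
and the product of $f:X \to E$ and $g:Y \to E$ is
$f * g = f \circ (1_X \act g)$. Counting morphisms gives
\[ E \cong I \oplus L \oplus R \oplus V \oplus V. \]
The spaces $\Hom(L,E)$ and $\Hom(R,E)$ are each spanned by the vertex $m$; call
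these elements $m_L$ and $m_R$. The space
$\Hom(V,E) = \Hom(\tau^{\otimes 3},\tau)$ has the basis
\[ \alpha = \cp \otimes 1, \qquad \beta = 1 \otimes \cp. \]
They are independent because their composites with $\cu \otimes 1$ and
$1 \otimes \cu$ form a matrix with determinant $d^2 - 1 \ne 0$. By
\eqref{e:vertex},
\begin{equation}
\label{e:trees}
\begin{aligned}
m(m \otimes 1) &= (1 \otimes \cp)((1-p) \otimes 1) = \beta - d^{-1}\alpha, \\
m(1 \otimes m) &= (\cp \otimes 1)(1 \otimes (1-p)) = \alpha - d^{-1}\beta.
\end{aligned}
\end{equation}

\begin{lemma}
\label{l:square}
The morphism $x = \alpha + \beta:V \to E$ satisfies
\[ (x*x)s_I = 0, \qquad (x*x)s_L = d\,m_L, \qquad (x*x)s_R = d\,m_R, \qquad
   (x*x)s_V = d\,x. \]
\end{lemma}

\begin{proof}
The morphism $x * x = x(1 \otimes x \otimes 1):\tau^{\otimes 5} \to \tau$ is a
sum of four terms. Each term caps off two pairs of the five strands. The
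inclusions in \eqref{e:square} attach a cup or a vertex to strands 1 and 2, and
another to strands 4 and 5. Using the zigzag identities, $\cp\cu = d$,
$\cp w = 0$, and \eqref{e:vertex}, we obtain these composites:
\[
\begin{array}{cc|cccc}
\text{term} & \text{caps} & \cu \otimes 1 \otimes \cu & w \otimes 1 \otimes \cu
   & \cu \otimes 1 \otimes w & w \otimes 1 \otimes w \\ \hline
\alpha * \alpha & (14)(23) & 1 & m & m & m(m \otimes 1) \\
\alpha * \beta  & (12)(34) & d & 0 & dm & 0 \\
\beta * \alpha  & (23)(45) & d & dm & 0 & 0 \\
\beta * \beta   & (25)(34) & 1 & m & m & m(1 \otimes m)
\end{array}
\]
In characteristic 2 the first three columns add up to $0$, $dm$, and $dm$. By
\eqref{e:trees}, the last column adds up to $(1-d^{-1})x = dx$.
\end{proof}

\begin{theorem}
\label{th:split}
There is an algebra isomorphism $H \cong I \times E$ whose first component is
the counit.
\end{theorem}

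\begin{proof}
Let $y = d^{-1}x$. By Lemma~\ref{l:square}, $(y*y)s_I = 0$ and $(y*y)s_V = y$.
These are the relations \eqref{e:rels}, so $y$ extends to an algebra
homomorphism $\pi:H \to E$.

Let $\epsilon$ be the counit of $H$, and let $E' = \pi(\ker \epsilon)$. This
subobject of $E$ is closed under multiplication, and it contains the image of
$x$. By Lemma~\ref{l:square} it contains $L$ and $R$. It therefore contains the
image of
\[ m_L * m_R = m(1 \otimes m) = \alpha - d^{-1}\beta. \]
Since $d \ne 1$, this morphism $V \to E$ is independent of $x$, so $E'$ contains
both copies of $V$. Finally, the restriction of $m_L * m_L$ to
$I \subset L \otimes L$ is
\[ m(1 \otimes m)(\cu \otimes 1) = d - d^{-1} = 1, \]
so $E'$ contains $I$. Thus $E' = E$, and
$(\epsilon,\pi):H \to I \times E$ is surjective. The target has length 6. By
Lemma~\ref{l:upper} the map is an isomorphism.
\end{proof}

We can now prove part 1 of Theorem~\ref{th:main}. The object $V$ embeds in $H$
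because $y \ne 0$. The multiplication of $H$ is nonzero on
$L \subset V \otimes V$ by Lemma~\ref{l:square}, and there $c = \zeta^{-1}$. So
$H$ is not commutative. The reduced coproduct of this copy of $L$ is
$(1+\zeta^{-1})s_L$, which is nonzero and is not fixed by $c$. So $H$ is not
cocommutative.

Lemma~\ref{l:maschke} and Theorem~\ref{th:split} also show that $\cC$ is a
fusion category and that $\Phi$ is purely inseparable.

\begin{remark}
The proof shows that the bound in Lemma~\ref{l:upper} is attained, so that the
associated graded algebra of $H$ is exactly $\Lambda$. Thus the relations
$s_I = 0$ and $s_V = t\iota$ define a flat family of Hopf algebras over $k[t]$,
with fiber $\Lambda$ at $t=0$ and fiber $H$ elsewhere. The family
$k[x]/(x^2+tx)$ does the same for the first example in Section~\ref{s:intro}.
\end{remark}

\section{Fusion rules}
\label{s:fusion}

In this section we finish the proof of Theorem~\ref{th:main}. We write tensor
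products in $\cC$ by juxtaposition. Say that $X \in \cC$ has \emph{type} $(a,b)$
if $\Phi(X) \cong aI \oplus b\tau$. Let $\rho$ be the trivial module $\tau$, so
that $\rho^2 \cong I \oplus \rho$.

\begin{lemma}
\label{l:types}
Besides $I$ and $\rho$, the category $\cC$ has four simple objects. Their types
are $(0,1)$, $(1,1)$, $(1,1)$, and $(1,2)$.
\end{lemma}

\begin{proof}
Since $H \cong 2I \oplus L \oplus R \oplus 2V$, the free modules $H \otimes I$
and $H \otimes \tau$ have types $(4,4)$ and $(4,8)$. By adjunction, a simple
module of type $(a,b)$ occurs $a$ times in the first and $b$ times in the
second. Summing over the simple modules other than $I$ and $\rho$, we obtain
\[ \sum a^2 = 3, \qquad \sum ab = 4, \qquad \sum b^2 = 7. \]
So three of these modules have $a=1$ and the rest have $a=0$. The three
corresponding values of $b$ add up to 4, and their squares add up to at most 7.
They must be $1,1,2$. This leaves exactly one more module, of type $(0,1)$.
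\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts 2 and 3]
Let $\sigma$ be the new simple object of type $(0,1)$. It is self-dual, because
$\rho$ is self-dual and there is no third simple object of this type. The
objects $\rho\sigma$ and $\sigma\rho$ have type $(1,1)$ and do not contain $I$,
so they are simple by Lemma~\ref{l:types}. The object $\sigma^2$ is the sum of
$I$ and an object of type $(0,1)$. Since
$\Hom(\sigma^2,\rho) \cong \Hom(\sigma,\sigma\rho) = 0$, we have
$\sigma^2 \cong I \oplus \sigma$.

Suppose that $\rho\sigma \cong \sigma\rho$. Then $I$, $\rho$, $\sigma$, and
$\rho\sigma$ span a fusion subcategory. Let $Y$ and $W$ be the other two simple
objects, of types $(1,1)$ and $(1,2)$. The objects $\rho Y$ and $\sigma Y$ have
no summands in the subcategory, and they have type $(1,2)$, so both are $W$.
Hence $YY^*$ contains neither $\rho$ nor $\sigma$. It has type $(2,3)$ and it
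contains $I$ once. The complement of $I$ would have type $(1,3)$ and would be a
sum of objects of types $(1,1)$ and $(1,2)$, which is impossible.

So $\rho\sigma \not\cong \sigma\rho$, and therefore
\begin{equation}
\label{e:long}
\End(\rho\sigma\rho) \cong \Hom(\rho^2\sigma,\sigma\rho^2)
  \cong \Hom(\sigma \oplus \rho\sigma,\ \sigma \oplus \sigma\rho) = k.
\end{equation}
Thus $\rho\sigma\rho$ is the simple object of type $(1,2)$. By the same
calculation so is $\sigma\rho\sigma$. This proves part 2.

The last sentence of part 3 follows from Lemma~\ref{l:types}. Suppose that
$\Phi$ factors into surjective tensor functors $\cC \to \cC' \to \cF$. The
images $\rho'$ and $\sigma'$ of $\rho$ and $\sigma$ generate $\cC'$, and they
are simple because they map to $\tau$. If $\rho' \cong \sigma'$, then $\cC'$ has
two simple objects and $\cC' \to \cF$ is an equivalence.

Otherwise
$\End(\rho'\sigma') \cong \Hom(I \oplus \rho',I \oplus \sigma') = k$, so
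$\rho'\sigma'$ is simple, and likewise $\sigma'\rho'$. If these two were
isomorphic, then the relation $\rho'\sigma'\rho' \cong \sigma'\rho'\sigma'$
would read $\sigma' \oplus \rho'\sigma' \cong \rho' \oplus \rho'\sigma'$, a
contradiction. So the calculation \eqref{e:long} applies in $\cC'$, and
$\rho'\sigma'\rho'$ is simple. The six simple objects of $\cC$ thus remain
simple and distinct in $\cC'$, and $\cC \to \cC'$ is an equivalence.
\end{proof}

\section{Questions}
\label{s:questions}

Our construction rests on two coincidences. In characteristic 2, the part of
$V \otimes V$ fixed by the braiding is primitive. At a fifth root of unity, this
part contains $V$.

\begin{question}
Is there a connected semisimple Hopf algebra in a braided fusion category of odd
characteristic whose primitive part has a non-symmetric braiding? Can all such
Hopf algebras be classified?
\end{question}

The algebra $k[x]/(x^2+x)$ lifts to characteristic zero, as the algebra of
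functions on $\mathbb{Z}/2$, although the lift is no longer connected.

\begin{question}
Does $H$ lift to a Hopf algebra in the center of the complex Fibonacci category?
\end{question}

Etingof, Nikshych, and Ostrik \cite{ENO} proved that a fusion category of
nonzero global dimension has no deformations. Their argument divides by the
global dimension, so it says nothing about $\cC$, whose global dimension is
$1 + 2d^2 + 2d^4 + d^6 = 0$. Purely inseparable extensions are a natural place to
look for continuous families, because the coefficients of relations such as
\eqref{e:rels} are continuous parameters. In our example the one parameter $t$
is absorbed by rescaling $V$.

\begin{question}
Can a fixed fusion category be the target of purely inseparable functors from
infinitely many inequivalent fusion categories with the same fusion rules?
\end{question}

\end{document}
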